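# Exact fiducial confidence intervals without sufficient statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher proposed to extend the fiducial argument to general samples by using the fiducial distribution from one part of the data as a prior for the rest. Lindley showed in 1958 that the answer depends on which part is taken first. We let each observation come first in turn and form the smallest interval containing all the answers. For independent observations with monotone likelihood ratios, discrete or continuous, we prove that this interval has at least its nominal coverage at every sample size and level. It is computed from one-dimensional integrals of the observed likelihood, includes the Clopper–Pearson and Garwood intervals as special cases, and is asymptotically efficient. No smaller monotone combination of the answers is valid in general.

## 1. Introduction

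The fiducial argument of Fisher [5] is the classical route to exact confidence intervals for a real parameter. Here an interval is called exact if its coverage is at least $1-\alpha$ for every value of the parameter $\theta$. Given an observation $x$ from a stochastically increasing family, the argument treats

$$\theta\mapsto \mathrm P_\theta(X\ge x) \tag{1}$$

as a distribution function and uses its quantiles as confidence bounds. For discrete data, $\mathrm P_\theta(X>x)$ is used for the upper bound. Applied to a sufficient statistic, this gives the intervals of Clopper and Pearson [2] and Garwood [9]. Applied conditionally on an ancillary statistic, it gives the intervals of Pitman [17].

Most samples cannot be reduced to one dimension in either way. For such data, Fisher [6, Chapter V] proposed using the fiducial distribution from one part of the sample as a prior for the remainder. Lindley [13] showed that a fiducial distribution is a Bayesian posterior only in transformed location models, and that Fisher's proposal can depend on the order of the observations; see also [3, 7]. This left the problem of whether the proposal can be given a finite-sample guarantee in general.

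To our knowledge, the later theory is asymptotic outside the two classical cases and a few special models. This applies to matching priors [27], data-dependent priors [8] and generalized fiducial distributions [10]. The closest work is that of Pal Majumder and Hannig [16]. They prove exactness when the data reduce to a one-dimensional statistic, possibly with an ancillary complement. For other models, such as the correlation model of Basu [1], they derive expansions of the coverage.

Exact intervals are available by other means, each at a cost:

- Inverting an efficient test [14] requires the sampling distribution of the statistic at each $\theta$, which usually has to be simulated.
- Intervals based on Markov's inequality [18, 26] need only the likelihood, but are asymptotically too wide.
- Combining the $p$-values (1) with fixed weights [20] loses efficiency in general [11, Section 5].

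For the mean of a bounded variable these costs can now be avoided: Vlassis and Thomas [25] proved that Gaffke's Dirichlet statistic is a valid $p$-value, and Ming *et al.* [15] proved that the resulting interval is efficient.

The purpose of this paper is to solve the problem for independent observations with monotone likelihood ratios. A small example shows both the difficulty and the remedy. Let $\theta$ be the prevalence of a disease, and suppose that a single specimen and a separate pool of two specimens both test positive. Starting from the single specimen or from the pool, Fisher's proposal gives the distribution functions

$$H_1(\theta)=(3\theta^2-\theta^3)/2\qquad\text{and}\qquad H_2(\theta)=3\theta^2-2\theta^3 .$$

At $\theta=0.18$ these equal $0.046$ and $0.086$, while the observed outcome has probability $0.059$. The first ordering therefore rejects at the 5% level an outcome that alone has probability above 5%.

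We will show that the *largest* of the $p$-values obtained from the different orderings is always valid. The observations may have different distributions, and no sufficient statistic, ancillary statistic or group structure is needed.

The interval is defined and proved exact in Section 2. Section 3 derives finite-sample guarantees for ordinary Bayesian bounds. Section 4 shows that neither the maximum nor the likelihood ratio condition can be dispensed with, and that the interval is efficient. Section 5 concludes. Details of the examples and the more technical proofs are given in two appendices.

## 2. The envelope interval and its coverage

### 2.1. Setting

Let $\Theta=(\underline\theta,\overline\theta)$ be an open interval, and let $X_1,\dots,X_n$ be independent. The variable $X_i$ has density $f_i(y,\theta)$ with respect to a $\sigma$-finite measure $\mu_i$ on a Borel set $\mathcal X_i\subseteq\mathbb R$. After removing a null set, we may assume that $(-\infty,y]$ and $[y,\infty)$ have positive measure for every $y\in\mathcal X_i$. A smallest or largest point of $\mathcal X_i$ is then an atom.

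**Definition 1.** The model belongs to the class $\mathcal P$ if A1–A3 hold for every $i$ and A4 holds.

- **A1.** $f_i(y,\theta)>0$ for all $(y,\theta)\in\mathcal X_i\times\Theta$.
- **A2.** For $\theta<\theta'$, the ratio $f_i(y,\theta')/f_i(y,\theta)$ is non-decreasing in $y$ and not almost everywhere constant.
- **A3.** $f_i(y,\cdot)$ is locally absolutely continuous, with a jointly measurable derivative $\dot f_i$ such that $\int_a^b\!\int|\dot f_i|\,d\mu_i\,d\theta<\infty$ whenever $[a,b]\subset\Theta$.
- **A4.** Both of the following sets are non-empty:
$$S^-=\{i:\lim_{\theta\downarrow\underline\theta}\mathrm P_\theta(X_i\le y)=1\ \text{for all } y\in\mathcal X_i\},$$
$$S^+=\{i:\lim_{\theta\uparrow\overline\theta}\mathrm P_\theta(X_i\ge y)=1\ \text{for all } y\in\mathcal X_i\}.$$

An observation with a decreasing likelihood ratio is covered by changing its sign. If A4 fails because the parameter space has been restricted, one can compute the interval in the unrestricted space and intersect afterwards.

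Write $p(x,\theta)=\prod_j f_j(x_j,\theta)$ and $p_{-i}(x,\theta)=\prod_{j\ne i}f_j(x_j,\theta)$. The two fiducial densities of the $i$th observation are

$$g_i^-(y,\theta)=\int_{[y,\infty)}\dot f_i(z,\theta)\,\mu_i(dz),\qquad g_i^+(y,\theta)=\int_{(y,\infty)}\dot f_i(z,\theta)\,\mu_i(dz).$$

By A3, they are the derivatives in $\theta$ of $\mathrm P_\theta(X_i\ge y)$ and $\mathrm P_\theta(X_i>y)$. The first of these probabilities is constant if $y=\min\mathcal X_i$, and the second is constant if $y=\max\mathcal X_i$. In all other cases they are strictly increasing, by A1 and A2. We therefore put

$$E^-(x)=\{i:x_i\ne\min\mathcal X_i\},\qquad E^+(x)=\{i:x_i\ne\max\mathcal X_i\},$$

where a condition is void if the minimum or maximum does not exist.

For $i\in E^\pm(x)$, Fisher's proposal with the $i$th observation taken first gives the distribution function

$$H_i^\pm(\theta,x)=\frac1{Z_i^\pm(x)}\int_{\underline\theta}^{\theta}g_i^\pm(x_i,t)\,p_{-i}(x,t)\,dt, \tag{2}$$

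where $Z_i^\pm(x)>0$ is the integral over $\Theta$. This is the posterior based on the full likelihood and the data-dependent prior

$$v_i^\pm(x_i,\theta)=g_i^\pm(x_i,\theta)/f_i(x_i,\theta).$$

For continuous observations the two signs agree, and we omit them. Integrating $Z_i^\pm$ over the coordinates other than $x_i$ gives at most 1, so these constants are finite almost surely.

**Definition 2.** The *envelope $p$-values* are

$$\lambda^-(\theta,x)=\max_{i\in E^-(x)}H_i^-(\theta,x),\qquad \lambda^+(\theta,x)=\max_{i\in E^+(x)}\{1-H_i^+(\theta,x)\}.$$

The *envelope interval* is $I_\alpha(x)=(L_\alpha(x),U_\alpha(x))$. Here $L_\alpha$ is the smallest $\alpha/2$ quantile of the $H_i^-$, and $U_\alpha$ is the largest $1-\alpha/2$ quantile of the $H_i^+$.

If $E^-(x)\cap S^-=\varnothing$, or if some $Z_i^-(x)$ is infinite, we instead set $\lambda^-=1$ and $L_\alpha=\underline\theta$, and call the lower bound *trivial*. The upper bound is treated in the same way.

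The convention generalizes the rule that a binomial sample without successes has lower bound 0.

### 2.2. Examples

The following statements are verified in Appendix A.

*Classical intervals.* For $n=1$ we recover Fisher's interval. Binomial observations with a common proportion give the Clopper–Pearson interval for their total. Poisson observations with means proportional to $\theta$ give the Garwood interval. Location models with positive log-concave densities give Pitman's interval.

*Binary responses.* Let $\mathrm P_\theta(X_i=1)=F_i(\theta)$, where each $F_i$ is smooth and increases strictly from 0 to 1. The lower bound uses the priors $F_i'/F_i$ of the successes, and the upper bound uses the priors $F_i'/(1-F_i)$ of the failures. For pooled tests with unequal pool sizes, only two posteriors are needed. The upper bound uses the prior $1/(1-\theta)$, and the lower bound starts from the largest positive pool.

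*Random-effects meta-analysis.* Let $Y\sim N(W\beta,D+\theta I)$, with $W$ and $D$ known and $\beta$ unknown. Let $0<d_1\le\dots\le d_n$ be the eigenvalues of the quadratic form $D$ on the orthogonal complement of the columns of $W$. Both bounds are posterior quantiles based on the restricted likelihood on $(-d_1,\infty)$. The prior is $1/(\theta+d_1)$ for the lower bound and $1/(\theta+d_n)$ for the upper bound.

*Basu's correlation model.* For bivariate normal pairs with means 0, variances 1 and correlation $\theta$, the prior is $1/(1+\theta)$ for the lower bound and $1/(1-\theta)$ for the upper bound.

### 2.3. Exactness and its interpretation

The following is our main result.

**Proposition 1.** *Assume that the model belongs to $\mathcal P$. Then, for all $\theta_0\in\Theta$ and $\alpha\in(0,1)$,*

$$\mathrm P_{\theta_0}\{\lambda^-(\theta_0,X)\le\alpha\}\le\alpha\qquad\text{and}\qquad \mathrm P_{\theta_0}\{\lambda^+(\theta_0,X)\le\alpha\}\le\alpha .$$

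*Hence each bound of $I_\alpha(X)$ fails with probability at most $\alpha/2$, and the envelope interval is exact.*

The proof differentiates the rejection probability in $\theta$ one coordinate at a time, as in Russo's formula [19], and integrates the result against a step function. Stein [21] used a related integration by parts in his asymptotic treatment of matching priors.

Changing the signs of $\theta$ and all the $X_i$ interchanges the two claims. We therefore treat $\lambda^-$ and drop the superscript. Fix $a<\theta_0<b$ in $\Theta$, let $w(\theta)=\alpha-\mathbf 1\{\theta\le\theta_0\}$, and define

$$J_i(x)=\int_a^b w(\theta)\,g_i(x_i,\theta)\,p_{-i}(x,\theta)\,d\theta,\qquad i=1,\dots,n.$$

Note that $J_i(x)=0$ if $i\notin E(x)$. We study the truncated rejection region

$$A=A_{a,b}=\{x: E(x)\cap S\ne\varnothing\ \text{ and }\ J_i(x)\ge0\text{ for all }i\}.$$

First we use the single-crossing argument of Karlin and Rubin [12]. Let $x'$ be obtained from $x$ by increasing $x_j$, where $j\ne i$. By A2, the ratio $\rho(\theta)=f_j(x_j',\theta)/f_j(x_j,\theta)$ is non-decreasing, so $w(\theta)\{\rho(\theta)-\rho(\theta_0)\}\ge0$ for all $\theta$. Hence $J_i(x')\ge\rho(\theta_0)J_i(x)$, and

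$$\text{the set }\{J_i\ge0\}\text{ is increasing in }x_j\text{ for every }j\ne i. \tag{3}$$

Next, the product rule gives $\dot p=\sum_i\dot f_i\,p_{-i}$. By A3 and Fubini's theorem,

$$\int_a^b w(\theta)\,\frac{d}{d\theta}\mathrm P_\theta(A)\,d\theta=\sum_{i=1}^n\int \nu_{i,x}(A_{i,x})\prod_{j\ne i}\mu_j(dx_j). \tag{4}$$

Here $A_{i,x}$ is the section of $A$ in the $i$th coordinate when the other coordinates are fixed, and $\nu_{i,x}$ is the finite signed measure

$$\nu_{i,x}(dy)=\Big\{\int_a^b w(\theta)\,\dot f_i(y,\theta)\,p_{-i}(x,\theta)\,d\theta\Big\}\mu_i(dy).$$

The tail $\nu_{i,x}([y,\infty))$ equals $J_i$ evaluated at $x_i=y$. Apart from $J_i\ge0$, every condition defining $A$ is preserved when $x_i$ increases, by (3) and the definition of $E(x)$. Thus

$$A_{i,x}=\mathcal X_i\cap V\cap\{y:\nu_{i,x}([y,\infty))\ge0\}$$

for some increasing set $V\subseteq\mathbb R$. Such a set always has non-negative measure, by the following version of Riesz's rising sun lemma.

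**Lemma 1.** *Let $\nu$ be a finite signed Borel measure on $\mathbb R$, let $M(y)=\nu([y,\infty))$, and let $V\subseteq\mathbb R$ be increasing. Then $\nu(V\cap\{M\ge0\})\ge0$.*

It follows that (4) is non-negative. Its left-hand side equals $\alpha\mathrm P_b(A)+(1-\alpha)\mathrm P_a(A)-\mathrm P_{\theta_0}(A)$, so

$$\mathrm P_{\theta_0}(A_{a,b})\le\alpha+(1-\alpha)\,\mathrm P_a(A_{a,b}). \tag{5}$$

Condition A4 removes the last term.

**Lemma 2.** *As $a\downarrow\underline\theta$, we have $\sup_{b>\theta_0}\mathrm P_a(A_{a,b})\to0$.*

Both lemmas are proved in Appendix B. To finish, let $a\downarrow\underline\theta$ and $b\uparrow\overline\theta$ along sequences. If $\lambda(\theta_0,x)<\alpha$, then $E(x)\cap S\neq\varnothing$ and

$$J_i(x)\to Z_i(x)\{\alpha-H_i(\theta_0,x)\}>0\qquad\text{for every } i\in E(x).$$

So $x$ eventually belongs to $A_{a,b}$. Fatou's lemma, (5) and Lemma 2 give $\mathrm P_{\theta_0}\{\lambda(\theta_0,X)<\alpha\}\le\alpha$. Applying this at levels decreasing to $\alpha$ gives the stated inequality. Finally, $\theta_0\le L_\alpha(x)$ if and only if $\lambda(\theta_0,x)\le\alpha/2$. This proves Proposition 1. ∎

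For continuous data, the two inequalities together say that

$$\mathrm P_\theta\{\max_iH_i(\theta,X)\le\alpha\}\le\alpha\le \mathrm P_\theta\{\min_iH_i(\theta,X)\le\alpha\}.$$

Equality on both sides for all $\alpha$ means that the maximum and the minimum are both uniform. This happens if and only if they coincide almost surely. Thus Lindley's order dependence is the only source of conservatism.

The result also bears on the non-uniqueness of generalized fiducial distributions. Transforming the coordinates of the data leads to the priors $\sum_i c_i(x_i)v_i(x_i,\theta)$, with arbitrary positive weights $c_i$ [16, Section 1.1]. The resulting distributions are mixtures of the $H_i$, and the envelope interval is the union of their equal-tailed open intervals.

### 2.4. Continuity and nestedness

Thulin and Zwanzig [22, Proposition 8] showed that the fiducial interval from one discrete observation has continuous bounds and a continuous $p$-value. They also showed that it is *strictly nested*, meaning that every increase in $\alpha$ makes it a proper subset of what it was. These properties extend to the envelope interval.

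**Proposition 2.** *Assume that the model belongs to $\mathcal P$, and fix $x$.*

*(a) The functions $\lambda^\pm(\cdot,x)$ are continuous and monotone. Each non-trivial bound is continuous and strictly monotone in $\alpha$.*

*(b) The interval $I_\alpha(x)$ is non-empty. It is strictly nested unless both bounds are trivial.*

The proof is given in Appendix B.

## 3. Consequences for Bayesian bounds

Lindley's condition for a prior $\pi$ to reproduce the fiducial distribution is that $v_i(y,\theta)/\pi(\theta)$ does not depend on $\theta$. For a one-sided guarantee, it is enough that this ratio is monotone. If it is monotone up to a constant factor, the odds of non-coverage increase by at most that factor, whatever the sample size.

**Proposition 3.** *Assume that the model belongs to $\mathcal P$. Let $\pi>0$ be a possibly improper prior density, and suppose that for some $C\ge1$,*

$$\frac{v_i^+(y,\theta')}{\pi(\theta')}\le C\,\frac{v_i^+(y,\theta)}{\pi(\theta)}\qquad\text{for all } i,\ y\ne\max\mathcal X_i\ \text{ and }\ \theta<\theta'. \tag{6}$$

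*Let $u_\alpha(x)$ be the $1-\alpha$ posterior quantile, taken to be $\overline\theta$ if the posterior is improper or $E^+(x)\cap S^+=\varnothing$. Then, for every $\theta_0\in\Theta$,*

$$\mathrm P_{\theta_0}\{u_\alpha(X)\le\theta_0\}\le\frac{C\alpha}{1-\alpha+C\alpha}.$$

*In particular, $u_\alpha$ is an exact upper bound if $C=1$. The corresponding statement for lower bounds holds with $v_i^-$, $y\neq\min\mathcal X_i$ and $\theta>\theta'$ in (6).*

*Proof.* Let $\Pi$ be the posterior, and suppose that $u_\alpha(x)\le\theta_0$ and that the $Z_i^+(x)$ are finite. The distribution $H_i^+$ has density proportional to $v_i^+/\pi$ with respect to $\Pi$. By (6),

$$\frac{1-H_i^+(\theta_0,x)}{H_i^+(\theta_0,x)}\le C\,\frac{\Pi(\theta>\theta_0)}{\Pi(\theta\le\theta_0)}\le\frac{C\alpha}{1-\alpha}$$

for every $i\in E^+(x)$. Hence $\lambda^+(\theta_0,x)\le C\alpha/(1-\alpha+C\alpha)$, and Proposition 1 applies. ∎

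In the random-effects model, $v_i$ is proportional to $1/(\theta+d_i)$, so a flat prior satisfies (6) with $C=1$. Restricting the prior to $[0,\infty)$ can only raise the posterior quantiles. The flat prior on the between-study variance therefore gives exact upper bounds in every design, however unbalanced.

## 4. Optimality results

### 4.1. The maximum and the likelihood ratio condition are needed

One might hope to replace the maximum in Definition 2 by an average or a lower order statistic. This is impossible even for normal observations.

**Proposition 4.** *Let $n\ge2$.*

*(a) Let $\Psi:(0,1)^n\to[0,1]$ be measurable and non-decreasing in each argument. Suppose that $\Psi(H_1,\dots,H_n)$ is a valid $p$-value in every model in $\mathcal P$ with normal observations. Then $\Psi(u)\ge\max_iu_i$ for all $u$.*

*(b) Fix $\alpha$ and $i$. There are such models in which the test based on $H_i$ alone has size arbitrarily close to 1. The same holds for the generalized fiducial distribution with prior $\sum_jv_j$.*

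The fiducial argument for a single observation needs only stochastic monotonicity. For two observations this is no longer sufficient.

**Proposition 5.** *Let $\alpha,\gamma\in(0,1)$. There is a model with $n=2$, finite sample spaces and strictly stochastically increasing distributions, satisfying A1, A3 and A4, in which $\mathrm P_{\theta_0}\{\lambda^-(\theta_0,X)\le\alpha\}>\gamma$ for some $\theta_0$.*

Both propositions are proved in Appendix B.

### 4.2. Asymptotic efficiency

Although the maximum is taken over a growing number of distributions, it costs nothing to first order. Consider $r$ independent replicates of a fixed model $(X_1,\dots,X_k)$ in $\mathcal P$, so that $n=kr$. We impose two conditions at the true value $\theta_0$.

- **B1.** The $k$ families are differentiable in quadratic mean at $\theta_0$, and their total Fisher information $\mathcal I$ is positive.
- **B2.** There are $\delta>0$ and functions $c_j\geq 0$ with $\mathrm E_{\theta_0}c_j(X_j)^2<\infty$ such that, for $|\theta-\theta_0|\le\delta$,
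$$\Big|\log\frac{v_j^\pm(y,\theta)}{v_j^\pm(y,\theta_0)}\Big|\le c_j(y)|\theta-\theta_0|\qquad\text{and}\qquad g_j^\pm(y,\theta_0)\ge e^{-c_j(y)^2}.$$
The point $\min\mathcal X_j$ is excluded for the minus sign, and $\max\mathcal X_j$ for the plus sign.

**Proposition 6.** *Assume B1 and B2. Let $\sqrt r\,\Delta_r$ be the score of the whole sample at $\theta_0$, and let $z=\Phi^{-1}(1-\alpha/2)$. Under $\theta_0$, as $r\to\infty$,*

$$\sqrt r\,(L_\alpha-\theta_0)=\frac{\Delta_r}{\mathcal I}-\frac z{\sqrt{\mathcal I}}+o_P(1),\qquad \sqrt r\,(U_\alpha-\theta_0)=\frac{\Delta_r}{\mathcal I}+\frac z{\sqrt{\mathcal I}}+o_P(1).$$

The proof is in Appendix B. The envelope interval thus agrees to first order with the Wald interval around an efficient estimator.

For comparison, the usual exact interval in the random-effects model inverts the $Q$ statistic [24]. Its asymptotic efficiency is $(\sum_j\omega_j)^2/(k\sum_j\omega_j^2)$, where $\omega_j=1/(\theta_0+d_j)$. In unbalanced designs this can be arbitrarily close to $1/k$.

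## 5. Conclusion

Lindley showed that Fisher's method of combining observations has no unique answer. Under monotone likelihood ratios, the range of its answers is nevertheless an exact confidence interval. Any single answer can fail badly, and no smaller monotone combination is valid throughout the class. The interval requires at most $2n$ one-dimensional posteriors, and only two in several standard models.

The guarantee is unconditional and takes the form of an inequality, as it does for the Clopper–Pearson interval. We have assumed independence and a single real parameter. Nuisance parameters are covered only when they can first be removed, as in the random-effects model.

## Appendix A: Details of the examples

In each example, A1 and A3 follow directly from the form of the densities.

### A.1. Classical intervals

For $n=1$, condition A4 gives $Z_1^\pm=1$, so (2) is the usual fiducial distribution function.

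For $X_i\sim\mathrm{Bin}(m_i,\theta)$, the derivatives of the tail sums telescope, giving $v_i^-=x_i/\theta$ and $v_i^+=(m_i-x_i)/(1-\theta)$. Write $s=\sum x_i$ and $m=\sum m_i$. The posteriors are $\mathrm{Beta}(s,m-s+1)$ and $\mathrm{Beta}(s+1,m-s)$, whose quantiles are the Clopper–Pearson bounds.

For Poisson means $m_i\theta$, we get $v_i^-=x_i/\theta$ and $v_i^+=m_i$. The posteriors are gamma distributions with rate $m$ and shapes $s$ and $s+1$, which give the Garwood bounds.

In a location model $v_i=1$, and log-concavity gives A2.

### A.2. Binary responses

The odds $F_i/(1-F_i)$ increase strictly from 0 to $\infty$, which gives A2 and A4. Also $g_i^-(1,\theta)=g_i^+(0,\theta)=F_i'(\theta)$. Conditions B1 and B2 hold if every $F_i'(\theta_0)$ is positive.

For a pool of size $m$, put $t=-\log(1-\theta)$, so that $F=1-e^{-mt}$. Then

$$v^+=\frac m{1-\theta},\qquad v^-=\frac{m}{(1-\theta)(e^{mt}-1)}.$$

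For $m'>m$, the ratio $(e^{mt}-1)/(e^{m't}-1)$ is decreasing. The largest positive pool therefore gives the stochastically smallest posterior.

### A.3. Normal models

In the random-effects model, choose an orthonormal basis $e_1,\dots,e_n$ of the orthogonal complement of the columns of $W$ that diagonalizes the quadratic form $D$. The variables $X_i=(e_i^{\mathsf T}Y)^2$ are independent, with distributions $(\theta+d_i)\chi_1^2$, and their likelihood is the restricted likelihood.

Condition A2 holds, and on $\Theta=(-d_1,\infty)$ we have $1\in S^-\cap S^+$. Moreover, $v_i=x_i/(\theta+d_i)$. The ratio $(\theta+d_i)/(\theta+d_j)$ is non-decreasing for $i<j$, so the extreme posteriors are those with $i=1$ and $i=n$.

In the correlation model, a pair $(Y_1,Y_2)$ gives the independent variables

$$(Y_1+Y_2)^2/2\sim(1+\theta)\chi^2_1,\qquad -(Y_1-Y_2)^2/2\sim-(1-\theta)\chi_1^2 .$$

They are jointly sufficient and both satisfy A2. The first belongs to $S^-$ and the second to $S^+$. Their priors are proportional to $1/(1+\theta)$ and $1/(1-\theta)$.

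In both models B1 holds, and B2 holds with $c_j(y)^2$ a constant multiple of $1+|y|+\big|\log|y|\big|$.

## Appendix B: Proofs

### B.1. Proof of Lemma 1

Restricting $\nu$ to $V$ does not change $M$ on $V$, so we may take $V=\mathbb R$. The case $\nu=0$ is trivial, so we may also assume that $|\nu|$ is a probability measure. Let $Q$ be its quantile function, and put

$$N(u)=\int_u^1\frac{d\nu}{d|\nu|}(Q(t))\,dt,\qquad N_+=\max(N,0).$$

Then $M(y)=N\big(|\nu|((-\infty,y))\big)$, and

$$\nu(\{M\ge0\})=-\int_0^1\mathbf 1\{M(Q(t))\ge0\}\,N'(t)\,dt. \tag{7}$$

If $Q(t)$ is not an atom, then $M(Q(t))=N(t)$. For almost all such $t$, the integrand in (7) equals $N_+'(t)$.

Each atom corresponds to an interval $(u_1,u_2)$ on which $M(Q(t))=N(u_1)$. Its contribution to the right-hand side of (7) is

$$\mathbf 1\{N(u_1)\ge0\}\{N(u_1)-N(u_2)\}\ge N_+(u_1)-N_+(u_2).$$

Adding the contributions gives $\nu(\{M\ge0\})\ge N_+(0)-N_+(1)=N_+(0)\ge0$. ∎

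### B.2. Proof of Lemma 2

The set $A_{a,b}$ is contained in the union over $i\in S$ of the sets

$$C_i=\{x:x_i\ne\min\mathcal X_i,\ J_i(x)\ge0\}.$$

Fix $i\in S$ and a point $y\ne\min\mathcal X_i$ of $\mathcal X_i$. Let $D_y$ be the section of $C_i$ at $x_i=y$, and let $q(\theta)$ be the probability under $\theta$ that the other observations fall in $D_y$. The set $D_y$ is increasing by (3), and the observations are independent and stochastically increasing by A2. Hence $q$ is non-decreasing.

Put $K(y,\theta)=\mathrm P_\theta(X_i<y)>0$. Integrating $J_i\ge0$ over $D_y$ gives $\int_a^bw(\theta)g_i(y,\theta)q(\theta)\,d\theta\ge0$. Since $g_i=-\partial K/\partial\theta$ and $q(a)\le q\le1$ on $[a,b]$, this implies

$$(1-\alpha)\,q(a)\{K(y,a)-K(y,\theta_0)\}\le\alpha K(y,\theta_0).$$

Using $q(a)\le1$ once more, we obtain

$$(1-\alpha)\,q(a)\le K(y,\theta_0)/K(y,a). \tag{8}$$

The right-hand side is the conditional mean, under $\mathrm P_a$ and given $X_i<y$, of the non-decreasing function $f_i(\cdot,\theta_0)/f_i(\cdot,a)$. For $y\le z$ it is therefore at most $\mathrm P_{\theta_0}(X_i\le z)/\mathrm P_a(X_i\le z)$.

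If $\mathcal X_i$ has a minimum, then $\mathrm P_a(C_i)\le \mathrm P_a(X_i>\min\mathcal X_i)\to0$ by A4. Otherwise, (8) shows that for every $z\in\mathcal X_i$,

$$\mathrm P_a(C_i)\le \mathrm P_a(X_i>z)+\frac{\mathrm P_{\theta_0}(X_i\le z)}{(1-\alpha)\mathrm P_a(X_i\le z)} .$$

By A4, the right-hand side tends to $\mathrm P_{\theta_0}(X_i\le z)/(1-\alpha)$ as $a\downarrow\underline\theta$. This limit tends to 0 as $z\downarrow\inf\mathcal X_i$. None of the bounds depends on $b$. ∎

### B.3. Proof of Proposition 2

(a) Each $H_i^\pm$ is obtained by integrating a positive function with respect to a continuous, strictly increasing function. It is therefore an increasing homeomorphism from $\Theta$ onto $(0,1)$, and so are finite maxima and minima of such functions. A non-trivial bound is the inverse of $\lambda^-$ or $\lambda^+$ evaluated at $\alpha/2$, and the claim follows.

(b) By (a), it suffices to show that $\lambda^-+\lambda^+\ge1$ when both bounds are non-trivial. If some $x_i$ is not an atom, then $i\in E^-(x)\cap E^+(x)$ and $H_i^-=H_i^+$, which gives the inequality.

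Otherwise, rescale the densities so that $f_i(x_i,\theta)=\mathrm P_\theta(X_i=x_i)$. This does not change (2). Now $g_i^--g_i^+=\dot f_i$ at $x_i$, and $p(x,\theta)\to0$ at both ends of $\Theta$ because the bounds are non-trivial. Integrating the product rule gives

$$\sum_{i\in E^-}Z_i^-H_i^-=\sum_{i\in E^+}Z_i^+H_i^++p\qquad\text{and}\qquad\sum_{i\in E^-}Z_i^-=\sum_{i\in E^+}Z_i^+ .$$

The two weighted averages of the $H_i^\pm$ are the upper and lower distribution functions of Dempster [4]. The identities show that $\max_iH_i^-\ge\min_iH_i^+$, which is the required inequality. ∎

### B.4. Proof of Proposition 4

For $c,\tau>0$, let $m(\theta)=\theta+e^{c\theta}$. Take $X_1\sim N(\theta,1)$ and $X_j\sim N(m(\theta),\tau^2)$ for $j\ge2$. This model belongs to $\mathcal P$ with $\Theta=\mathbb R$. Its priors are $v_1=1$ and $v_j=1+ce^{c\theta}$ for $j\geq 2$.

Let $\theta_0=0$, and write $X_j=1+\tau\xi_j$ for $j\ge2$, with $\xi_j$ standard normal. Up to a constant, the likelihood of $X_j$ is

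$$\exp\big[-\{\xi_j+(1-m(\theta))/\tau\}^2/2\big].$$

This is at most 1, and as $\tau\to\infty$ it tends to a positive limit that does not depend on $\theta$. By dominated convergence, $H_1(0,X)\to\Phi(-X_1)$, and for $j\ge2$,

$$H_j(0,X)\to\frac{\int_{-\infty}^0(1+ce^{c\theta})\varphi(X_1-\theta)\,d\theta}{1+ce^{cX_1+c^2/2}}\le\frac2{1+ce^{cX_1+c^2/2}} .$$

The last expression tends to 0 as $c\to\infty$. We can thus choose a sequence of models along which $(H_1,\dots,H_n)$ converges in probability to $(U,0,\dots,0)$, where $U=\Phi(-X_1)$ is uniform.

(a) Suppose that $\Psi(u)<\alpha<u_1$. By monotonicity,

$$\mathrm P_0\{\Psi(H_1,\dots,H_n)\le\alpha\}\ge \mathrm P_0(H_i\le u_i\text{ for all }i)\to u_1>\alpha,$$

which contradicts validity. Hence $\Psi(u)\ge u_1$, and relabelling the observations gives $\Psi(u)\ge u_i$ for every $i$.

(b) The first claim follows from $H_2\to0$ and relabelling. Since $v_2\le\sum_jv_j\le nv_2$, the generalized fiducial distribution function at 0 is at most $nH_2$, so it also tends to 0. ∎

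### B.5. Proof of Proposition 5

Let $\Theta=(0,5)$, $\mathcal X_1=\{0,1\}$ and $\mathcal X_2=\{0,\dots,2m\}$. Let $R_1$ put mass $\eta$ at 0 and mass $(1-\eta)/m$ at each of $1,3,\dots,2m-1$. Define $R_2$ in the same way with the points $2,4,\dots,2m$. We interpolate linearly between the following distributions.

| $\theta$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\mathrm P_\theta(X_1=1)$ | 0 | 0 | $1-\eta$ | $1-\eta$ | 1 | 1 |
| Law of $X_2$ | $\delta_0$ | $R_1$ | $R_1$ | $R_2$ | $R_2$ | $\delta_{2m}$ |

Take $\theta_0=3$. With probability $(1-\eta)^2$ we observe $x=(1,y)$ with $y$ even and positive. We evaluate (2) for such an $x$.

For $i=1$, the density $g_1^-$ vanishes on $(0,3)$ outside $[1,2]$, and $f_2(y,\cdot)=0$ on $[1,2]$. The integral up to $\theta_0$ is thus 0, while $Z_1^-=\eta(1-\eta)/m>0$.

For $i=2$, only $[2,3]$ contributes to the integral up to $\theta_0$, which equals $(1-\eta)^2/m$. The interval $[4,5]$ contributes at least $\eta$ to $Z_2^-$.

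Hence $\lambda^-(3,x)\le1/(m\eta)$. Choose $\eta$ so that $(1-\eta)^2>\gamma$, and then $m$ so that $1/(m\eta)<\alpha$.

Finally, mix the law of each $X_i$ with $\mathrm{Bin}(\max\mathcal X_i,\theta/5)$, giving the latter weight $\varepsilon>0$. The resulting families are strictly stochastically increasing and satisfy A1, A3 and A4. The integrals above are polynomials in $\varepsilon$, and the denominators are positive at $\varepsilon=0$. Both strict inequalities therefore persist for small $\varepsilon$. ∎

### B.6. Proof of Proposition 6

We follow the usual proof of the Bernstein–von Mises theorem [23, Chapter 10], keeping the bounds uniform over the orderings. Consider the lower bound and drop the superscript; the upper bound is symmetric. The bound is non-trivial with probability tending to 1.

Write $\theta_h=\theta_0+h/\sqrt r$ and

$$\Lambda(h)=\frac{p(X,\theta_h)}{p(X,\theta_0)},\qquad \Lambda_0(h)=e^{h\Delta_r-h^2\mathcal I/2},\qquad \rho_i(h)=\frac{v_i(X_i,\theta_h)}{v_i(X_i,\theta_0)},$$

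with $\Lambda=\rho_i=0$ if $\theta_h\notin\Theta$. On the $h$ scale, $H_i$ has density proportional to $\rho_i\Lambda$. We will show that

$$\max_{i\in E(X)}\int|\rho_i(h)\Lambda(h)-\Lambda_0(h)|\,dh\to0\quad\text{in probability}. \tag{9}$$

Since $\int\Lambda_0\ge(2\pi/\mathcal I)^{1/2}$, the total variation distances from these distributions to $N(\Delta_r/\mathcal I,1/\mathcal I)$ then tend to 0 uniformly in $i$. The statement about quantiles follows.

*The priors.* The second moments in B2 give $\varepsilon_r:=\max_ic_i(X_i)/\sqrt r\to0$ in probability. Moreover,

$$|\log\rho_i(h)|\le\varepsilon_r|h|\ \text{ for }|h|\le\delta\sqrt r,\qquad g_i(X_i,\theta_0)\ge e^{-r\varepsilon_r^2}. \tag{10}$$

*Bounded $h$.* Under B1, local asymptotic normality [23, Theorem 7.2] states that $\Delta_r$ converges in distribution to $N(0,\mathcal I)$, and that $\log\Lambda(h)-\log\Lambda_0(h)\to0$ in probability for each $h$. The variables $\Lambda(h)$ and their limit law have mean 1, so they are uniformly integrable.

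For fixed $B$ and $M$, the expectation of $\mathbf 1\{|\Delta_r|\le B\}|\Lambda(h)-\Lambda_0(h)|$ therefore tends to 0. It is at most $1+e^{BM}$ when $|h|\le M$. Dominated convergence, the tightness of $\Delta_r$ and (10) show that the part of (9) over $|h|\le M$ tends to 0.

*A test.* Some coordinate $j$ has a non-zero score $\ell_j$. By B1, the derivative of $G(\theta)=\mathrm P_\theta(X_j\ge y)$ at $\theta_0$ is $\mathrm E_{\theta_0}[\ell_j(X_j)\mathbf 1\{X_j\ge y\}]$. We can choose $y$ so that this is non-zero. As $G$ is monotone, there is $\kappa>0$ such that

$$|G(\theta)-G(\theta_0)|\ge\kappa\min(|\theta-\theta_0|,\delta)\qquad\text{for all }\theta\in\Theta.$$

Let $T$ count the replicates with $X_j\ge y$, and let $F=\{|T-rG(\theta_0)|\le B\sqrt r\}$. Then $\mathrm P_{\theta_0}(F)\ge1-B^{-2}$. If $M\ge2(B+1)/\kappa$ and $\min(|h|,\delta\sqrt r)\ge M$, Hoeffding's inequality gives

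$$\mathrm P_{\theta_h}\{|T-rG(\theta_0)|\le B\sqrt r+1\}\le\exp\{-\kappa^2\min(h^2,\delta^2r)/2\}. \tag{11}$$

*Intermediate $h$.* When $\varepsilon_r\le1$, all the $\rho_i(h)$ are at most $e^{|h|}$ for $|h|\le\delta\sqrt r$. By (11),

$$\mathrm E_{\theta_0}\Big[\mathbf 1_F\int_{M<|h|\le\delta\sqrt r}e^{|h|}\Lambda(h)\,dh\Big]\le\int_{|h|>M}e^{|h|-\kappa^2h^2/2}\,dh ,$$

which tends to 0 as $M\to\infty$.

*Large $h$.* We have

$$\rho_i(h)\Lambda(h)=\frac{g_i(X_i,\theta_h)}{g_i(X_i,\theta_0)}\cdot\frac{p_{-i}(X,\theta_h)}{p_{-i}(X,\theta_0)}.$$

Changing $X_i$ changes $T$ by at most 1. Given $X_i$, the expectation of $\mathbf 1_F$ times the second factor is therefore bounded by (11). Also, $\int g_i(X_i,\theta_h)\,dh\le\sqrt r$. Together with (10), this yields

$$\mathrm E_{\theta_0}\Big[\mathbf 1_F\,\mathbf 1\{\varepsilon_r\le\kappa\delta/2\}\sum_{i\in E(X)}\int_{|h|>\delta\sqrt r}\rho_i\Lambda\,dh\Big]\le k\,r^{3/2}e^{-\kappa^2\delta^2r/4}\to0 .$$

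Finally, on $\{|\Delta_r|\le B\}$ we have $\int_{|h|>M}\Lambda_0\le\int_{|h|>M}e^{B|h|-h^2\mathcal I/2}\,dh$. Letting $r$, then $M$, and then $B$ tend to infinity proves (9). ∎
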